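\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\l{\lambda}
\def\e{\varepsilon}
\def\proof{\noindent{\bf Proof}\quad}
\newcommand{\qed}{\hfill$\Box$\vspace{0.2cm}}

\title{\bf A shorter proof of the cycle decomposition theorem for complete multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bryant, Horsley, Maenhaut and Smith determined when a complete multigraph can be decomposed into cycles of prescribed lengths, with or without a perfect matching. We give a shorter proof. Like theirs, it starts from the known result for complete graphs. Its only other inputs are two classical theorems on Hamilton decompositions of $4$-regular graphs.
\end{abstract}

\section{Introduction}

To \emph{decompose} a graph is to partition its edges into subgraphs. Alspach \cite{Als} asked in 1981 whether $K_n$, less a perfect matching if $n$ is even, can be decomposed into cycles of any prescribed lengths that lie between $3$ and $n$ and have the right sum. Bryant, Horsley and Pettersson \cite{BHP} showed that it can.

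Bryant, Horsley, Maenhaut and Smith \cite{BHMS} extended this to the multigraph $\l K_n$, in which every two of the $n$ vertices are joined by $\l$ edges. Cycles of length $2$ are now available, and they bring two new obstructions. Our purpose is to give a simpler proof of the resulting theorem.

\begin{theorem}[\cite{BHMS}]\label{full}
The graph $\l K_n$ can be decomposed into cycles of lengths $m_1,\ldots,m_t$ precisely when
\begin{itemize}
\item $\l(n-1)$ is even;
\item $2\leq m_i\leq n$ for each $i$;
\item $\sum_i m_i=\l\binom n2$;
\item if $\l$ is even, then $\max_i m_i+t-2\leq\frac\l2\binom n2$; and
\item if $\l$ is odd, then $\sum_{m_i=2}m_i\leq(\l-1)\binom n2$.
\end{itemize}
It can be decomposed into cycles of these lengths and a perfect matching precisely when
\begin{itemize}
\item $\l(n-1)$ is odd;
\item $2\leq m_i\leq n$ for each $i$;
\item $\sum_i m_i=\l\binom n2-\frac n2$; and
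\item $\sum_{m_i=2}m_i\leq(\l-1)\binom n2$.
\end{itemize}
\end{theorem}

Section \ref{necessity} deals with necessity, and the proof of sufficiency is assembled in Section \ref{proofsection}.

For cycles of equal length the problem was settled in \cite{AG,Saj} when $\l=1$, and in \cite{BHMS11} for all $\l$. Work on unequal lengths rests on the switching method of \cite{BHM}, which Bryant and Horsley used to equalise two cycle lengths \cite{BHlong} and to merge two cycle lengths \cite{BHasym}. These tools were carried over to multigraphs in \cite{BHMS11}. Theorem \ref{full} has since been applied to cycle packings by Cameron \cite{Cam}.

The proof in \cite{BHMS} is the only earlier one that we know. Besides the case $\l=1$, it imports four results on switching from \cite{BHMS11}, a theorem of Maenhaut and Smith, and results on circulant graphs. It then treats $\l=2$ by an induction on $n$, with further switching arguments, and by two systems of concatenated decompositions.

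We keep its outline, namely a reduction to ``ancestor'' lists followed by induction on $\l$, and Sections \ref{reduction} and \ref{proofsection} are adapted from it. The savings come from two sources.
\begin{itemize}
\item Cycles need only be merged in the presence of a $2$-cycle. If that $2$-cycle is kept intact until the last moment, one short induction (Lemma \ref{key}) does all the merging required. We can therefore prove every switching result that we use.
\item For $\l=2$ there is no induction on $n$ and no concatenation. We apply the case $\l=1$ to one or two layers of $2K_n$ and supply the rest by a few explicit constructions.
\end{itemize}
We do not reprove the case $\l=1$ (Lemma \ref{one}), which is also taken as known in \cite{BHMS}. Apart from it we quote only the two theorems below. The first is trivial on two vertices. On more vertices it follows from Thomason's theorem that the number of Hamilton decompositions with two given edges in the same cycle is even.

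\begin{theorem}[Thomason \cite{Tho}]\label{thomason}
If a $4$-regular loopless multigraph has a decomposition into two Hamilton cycles, then it has a second one.
\end{theorem}

\begin{theorem}[Bermond, Favaron and Mah\'eo \cite{BFM}]\label{bfm}
A connected $4$-regular Cayley graph on a finite abelian group can be decomposed into two Hamilton cycles.
\end{theorem}

Our graphs may have parallel edges but have no loops. Subgraphs are given by their edges, so they have no isolated vertices, and two of them \emph{meet} if they share a vertex. We write $|P|$ for the length of a path or cycle $P$. Paths are listed in square brackets and cycles in round ones.

The order of the entries in a list $M$ is irrelevant. Exponents denote repeated entries, $\nu_m(M)$ counts the entries equal to $m$, and $M-M'$ is obtained by deleting a sublist $M'$. An \emph{$(M)$-decomposition} of a regular graph is a decomposition into cycles whose lengths are the entries of $M$, together with a perfect matching if the degree is odd.

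\section{Necessity and admissible lists}\label{necessity}

Put $N_\l=n\lfloor\l(n-1)/2\rfloor$. The \emph{weight} of a list $M=(m_1,\ldots,m_t)$ is $w(M)=\sum_i(m_i-2)$. We call $M$ \emph{$(\l,n)$-admissible} if
\begin{itemize}
\item[(A1)] $2\leq m_i\leq n$ for each $i$;
\item[(A2)] $\sum_i m_i=N_\l$;
\item[(A3)] $m_i-2\leq w(M)/2$ for each $i$, when $\l$ is even; and
\item[(A4)] $\nu_2(M)\leq\frac{\l-1}2\binom n2$, when $\l$ is odd.
\end{itemize}
For even $\l$ the weight $w(M)=N_\l-2t$ is even, and (A3) is a rearrangement of the fourth condition of Theorem \ref{full}. Note that (A3) follows from (A1) whenever $w(M)\geq2(n-2)$. Theorem \ref{full} now takes the following form.

\begin{theorem}\label{main}
The graph $\l K_n$ has an $(M)$-decomposition if and only if $M$ is $(\l,n)$-admissible.
\end{theorem}

This is trivial for $n\leq2$, so we assume throughout that $n\geq3$.

\begin{lemma}[\cite{BHP}]\label{one}
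Theorem \ref{main} is true when $\l=1$.
\end{lemma}

\begin{lemma}\label{nec}
If $\l K_n$ has an $(M)$-decomposition, then $M$ is $(\l,n)$-admissible.
\end{lemma}

\proof Conditions (A1) and (A2) are clear. For odd $\l$, each pair of vertices carries at most $(\l-1)/2$ of the $2$-cycles, which gives (A4).

Let $\l$ be even, and let $C$ be a cycle of length $m\geq3$ in the decomposition. Partition the edges of $\l K_n$ into pairs of parallel \emph{mates}. Form a graph, with loops allowed, whose vertices are the cycles other than $C$: each pair of mates outside $C$ joins the cycles that contain it. Take a component $\mathcal K$, with $e$ edges say, in which some cycle contains the mate of an edge of $C$. The union of the cycles in $\mathcal K$ has even degrees, and it consists of $e$ pairs of mates and the mates of some edges of $C$. These edges of $C$ form a nonempty subgraph with even degrees, so they are all of $C$. Hence
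\[\textstyle\sum_{D\in\mathcal K}|D|=m+2e\geq m+2(|\mathcal K|-1).\]
So the cycles in $\mathcal K$ contribute at least $m-2$ to $w(M)$, as does $C$. This gives (A3).\qed

\begin{lemma}\label{few}
If $\l$ is even, $M$ satisfies {\rm(A1)} and {\rm(A2)}, and $2\nu_2(M)\leq n-6$, then $M$ is $(\l,n)$-admissible.
\end{lemma}

\proof Since $3(m-2)\geq m$ for $m\geq3$, we have $3w(M)\geq n(n-1)-(n-6)\geq6(n-2)$.\qed

\section{Preliminary results}

A \emph{packing} of $\l K_n$ is a collection of edge-disjoint subgraphs consisting of cycles and, if $\l(n-1)$ is odd, one perfect matching. The unused edges form its \emph{leave}. We say that the leave \emph{yields} $(x,h)$ if there is a packing with the same cycle lengths whose leave decomposes into an $x$-cycle and an $h$-cycle. Thus, if deleting some cycles from a decomposition gives a leave that yields $(x,h)$, then their lengths can be replaced by $x$ and $h$.

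We begin with the switching lemma of \cite{BHM,BHMS11}. Given distinct vertices $\alpha$ and $\beta$, to \emph{switch} an edge with exactly one end in $\{\alpha,\beta\}$ is to replace that end by the other of the two vertices.

\begin{lemma}\label{switch}
Let $L$ be the leave of a packing. The edges of $L$ with exactly one end in $\{\alpha,\beta\}$ can be partitioned into pairs so that switching both edges of any one pair gives the leave of a packing with the same cycle lengths. Each cycle of the packing keeps its vertices outside $\{\alpha,\beta\}$, and its number of vertices in $\{\alpha,\beta\}$.
\end{lemma}

\proof Form an auxiliary graph whose nodes are the edges of $\l K_n$ with exactly one end in $\{\alpha,\beta\}$. For each other vertex $y$, match the $\l$ edges $y\alpha$ to the $\l$ edges $y\beta$ by red lines. If a cycle $C$ of the packing meets $\{\alpha,\beta\}$, then each component of $C-\{\alpha,\beta\}$ is attached to $\{\alpha,\beta\}$ by two edges of $C$; join these by a blue line. Also join by a blue line the edges of the perfect matching at $\alpha$ and $\beta$, if they exist and are distinct. Switching both ends of a blue line preserves the property of being a cycle of given length, or a perfect matching.

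Every node is on one red line, and is on one blue line unless it belongs to $L$. So the nodes in $L$ are paired off as the ends of alternating paths. On any one such path, replace each node by its red partner. This switches both ends of each blue line on the path, and switches the chosen pair in $L$.\qed

We refer to these pairs as the \emph{$(\alpha,\beta)$-pairs}. Next comes the equalising lemma of \cite{BHlong,BHMS11}. We claim no novelty for it, nor for the use of Thomason's theorem, which as we recall goes back to \cite{BHlong}.

\begin{lemma}\label{equalise}
If a leave $L$ decomposes into cycles $A$ and $B$ with at least two common vertices, then it yields $(x,|A|+|B|-x)$ whenever $|A|\leq x\leq|B|$. This is achieved by switches at vertices of $L$ that do not alter the set $V(L)$.
\end{lemma}

\proof Let $a=|A|$ and $b=|B|$, and let $q$ be the number of common vertices. It suffices to obtain lengths $a+1$ and $b-1$, with $q$ unchanged, when $a\leq b-2$. Regard $L$ as a subdivision of a $4$-regular loopless graph $G$ on $q$ vertices, and call the subdividing vertices \emph{beads}. Then $A$ and $B$ are Hamilton cycles of $G$, carrying $a-q$ and $b-q$ beads.

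Let $g$ be an edge of $G$ in $B$ that carries a bead, let $\alpha$ be either end of $g$, and let $\beta$ be the bead of $g$ next to $\alpha$. The edge of $L$ that leaves $\beta$ away from $\alpha$ is in an $(\alpha,\beta)$-pair with an edge at $\alpha$. Switching this pair moves one bead from $g$ to another edge of $G$ at $\alpha$. If that edge is in $A$, we are done. So suppose that every such move takes the bead to the next edge of $B$. Then we can distribute the $b-q$ beads over the edges of $B$ as we please.

By Theorem \ref{thomason}, $G$ has another Hamilton decomposition $\{A',B'\}$, and both $A'$ and $B'$ contain edges of $B$. Let $p\leq a-q$ be the number of beads of $A$ that lie on $A'$. Put $a+1-q-p$ of the beads of $B$ on $A'$, and the rest on $B'$. This is possible because $0<a+1-q-p\leq b-q$, and it gives $A'$ length $a+1$.\qed

We now describe two operations on paths, of a kind used in \cite{BHasym,Hor}. Let $P$ and $Q$ be edge-disjoint paths from $c$ to $v$, each of length at least $2$, whose union is a component of the leave.

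\medskip\noindent{\bf Absorbing.} Let $D$ be a cycle that is another component of the leave, take $d\in V(D)$, and consider the two $(v,d)$-pairs.
\begin{itemize}
\item If the two edges of $D$ at $d$ form a pair, switch them, so that $D$ passes through $v$. Extend $P$ by one edge of $D$, and extend $Q$ by the rest of $D$. The old end $v$ is now internal to both paths, and we call it a \emph{link}.
\item Otherwise the last edge of $Q$ is paired with an edge of $D$. Switching them lengthens $Q$ by $|D|$ and does not change $P$.
\end{itemize}
In either case the enlarged component again consists of two paths with common ends, for which we keep the names $P$, $Q$, $c$ and $v$.

\medskip\noindent{\bf Closing.} Consider the two $(c,v)$-pairs. If the last edge of $P$ is paired with an edge of $Q$, then switching this pair closes $P$ and $Q$ into cycles of lengths $|P|$ and $|Q|$, which contain their former internal vertices. Otherwise the first and last edges of $P$ form a pair, and we say that closing \emph{fails}. Failure can be avoided if the first edges of $P$ and $Q$ are parallel, because we may exchange these two edges between the paths.

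\begin{lemma}\label{touch}
If a leave decomposes into a $2$-cycle $T$ and an $m$-cycle $C$ that meet, then it yields $(x,m+2-x)$ whenever $2\leq x\leq m$.
\end{lemma}

\proof If $V(T)\subseteq V(C)$, use Lemma \ref{equalise}. Otherwise write $T=(u,t)$ and $C=(u,c_1,\ldots,c_{m-1})$. Close the paths $[t,u,c_1,\ldots,c_{x-1}]$ and $[t,u,c_{m-1},\ldots,c_{x-1}]$, whose first edges are parallel.\qed

We need one more operation, also used in \cite{BHasym,Hor}.

\medskip\noindent{\bf Splitting.} Suppose that a leave $L$ has at most $n+1$ edges and decomposes into a $2$-cycle $T$ and a graph $R$ that meets $T$. Let $\alpha$ have degree $4$ in $R$. As $R$ has even degrees and at most $n-1$ edges, it has at most $n-2$ vertices. So some vertex $z$ lies outside $L$. Add $T$ to the packing, switch an $(\alpha,z)$-pair of $R$, and take the $2$-cycle out again. This splits $\alpha$ into two vertices of degree $2$ in $R$. The only possible change to $T$ is that $z$ replaces $\alpha$, so $T$ still meets $R$. Each of $R$ and $L$ gains at most one component, and gains none if $\alpha$ was not a cut vertex of it.

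\begin{lemma}\label{key}
Let $3\leq x\leq h$ and $x+h\leq n+1$. Suppose that a leave $L$ with $x+h$ edges decomposes into a $2$-cycle $T$ and a $2$-regular graph $R$ that meets $T$. Let $j$ be the number of components of $R$ that do not meet $T$. Then $L$ yields $(x,h)$ if either
\begin{itemize}
\item[{\rm(i)}] $j\leq x-2$, and $T$ has a vertex outside $R$ or is parallel to an edge of $R$; or
\item[{\rm(ii)}] $j\leq x-3$.
\end{itemize}
\end{lemma}

\proof Let $T=(u,t)$ with $u\in V(R)$.

(i) Suppose first that $T$ is parallel to an edge of $R$. Then $L$ has at most $n-1$ vertices, so we can choose $z$ outside it. At least three of the four edges at $t$ go to $u$, so two of these form a $(t,z)$-pair. Switching them moves $T$ to $(u,z)$. We may therefore assume that $t\notin V(R)$.

Let $v$ be a neighbour of $u$ in $R$, let $P=[t,u,v]$, and let $Q$ be the path formed by the other edges of this component of $L$. Absorb the $j$ remaining components. If no link is created, then $L-T$ is a single cycle and Lemma \ref{touch} applies. Otherwise close $P$ and $Q$, whose first edges are parallel. The two cycles share $u$ and a link, and one has length $|P|\leq j+2\leq x$. So Lemma \ref{equalise} applies.

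(ii) We use induction on $j$. By (i), we may assume that $t\in V(R)$ and that $u$ and $t$ are not adjacent in $R$. Choose neighbours $c$ of $t$ and $v$ of $u$ in $R$. If $u$ and $t$ lie on the same cycle of $R$, choose $c$ and $v$ on different arcs between them. Let $P=[c,t,u,v]$. In both situations the other edges of this component of $L$ form a path $Q$ from $c$ to $v$ through $t$ and $u$.

Absorb the $j$ remaining components, creating $i\leq j$ links. Now $Q$ passes through every vertex of $L$, and $|P|=i+3\leq x$. If closing succeeds, then the two cycles share $t$ and $u$, and Lemma \ref{equalise} applies. So suppose that the first and last edges of $P$ form a $(c,v)$-pair.

If $i=0$, then $L-T$ is one cycle, or it is two cycles that are joined into one by switching this pair. Lemma \ref{touch} applies.

If $i\geq1$, switch the pair. This preserves $T$, $Q$ and all degrees, and it creates an edge $tv$. Every link lies between $t$ and $v$ on $Q$, so no link is a cut vertex of $L$. The links are exactly the vertices of degree $4$ in $L-T$. Split them one after another. The first split leaves $L$ connected, so at the end $L$ has at most $i$ components. Thus $L-T$ is $2$-regular, it meets $T$, and at most $i-1<j$ of its components miss $T$. Induction completes the proof.\qed

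The next lemma gives the cases that we need of two results from \cite{BHMS11}.

\begin{lemma}\label{merge}
\begin{itemize}
\item[{\rm(i)}] If $4\leq x\leq h$ and $x+h\leq n+1$, then a leave that decomposes into cycles of lengths $2$, $x-2$ and $h$ yields $(x,h)$.
\item[{\rm(ii)}] If $n\geq5$, then a leave that decomposes into three $2$-cycles, two of which meet, yields $(3,3)$.
\end{itemize}
\end{lemma}

\proof (i) Call the cycles $T$, $A$ and $B$, respectively. If $T$ misses $A$, add $B$ to the packing and switch a $(t,d)$-pair, where $t\in V(T)$ and $d\in V(A)$. This either joins $T$ and $A$ into an $x$-cycle, and we are done, or makes them meet. So assume that $T$ meets $A$.

Split the $q\leq x-2$ common vertices of $A$ and $B$. If $q\geq2$, then $A\cup B$ has no cut vertex. Hence the resulting $2$-regular graph has at most $\max(2,q)\leq x-2$ components. At least one of them meets $T$, so Lemma \ref{key}(ii) applies.

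(ii) Let $T$ be a $2$-cycle that meets another, and split any common vertices of the other two to obtain a $2$-regular graph $R$. If $T$ meets every component of $R$, use Lemma \ref{key}(ii). Otherwise $R$ consists of two $2$-cycles and $T$ meets just one, so Lemma \ref{key}(i) applies.\qed

Finally we dispose of the lists for which (A3) is a real constraint.

\begin{lemma}\label{light}
If $\l$ is even and $M$ is $(\l,n)$-admissible with $w(M)\leq2(n-2)$, then $\l K_n$ has an $(M)$-decomposition.
\end{lemma}

\proof Let $\sigma=w(M)/2$. We use induction on the number $p$ of entries greater than $2$. For $p\leq3$ we find cycles of these $p$ lengths that use every pair of vertices twice or not at all; the remaining edges then form $2$-cycles. The case $p=0$ is trivial. By (A3), $p\neq1$, and if $p=2$ then the two entries are equal and we take a cycle twice. If $p=3$, with entries $m_1,m_2,m_3$, join two vertices by internally disjoint paths of lengths $\sigma-m_i+3\geq1$. At most one path has length $1$, so this is a simple graph. It has $\sigma+2\leq n$ vertices, and its three cycles have lengths $m_1,m_2,m_3$.

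If $p\geq4$, then the two smallest entries $x,h>2$ satisfy $(x-2)+(h-2)\leq\sigma$. Replacing them by $2$ and $m=x+h-2$ gives an admissible list of the same weight, which has a decomposition by induction. Let $C$ be an $m$-cycle in it, and note that $4\leq m\leq n$. The cycles of length greater than $2$ have at most $3w(M)-2\leq6n-14$ edges in all. But $\l(4n-10)>6n-14$ edges are incident with any four vertices of $C$. So a $2$-cycle meets $C$, and Lemma \ref{touch} applies.\qed

\section{Reduction to ancestor lists}\label{reduction}

Call an entry $m$ \emph{short} if $3\leq m\leq n-1$. A $(\l,n)$-admissible list is an \emph{ancestor} list
\begin{itemize}
\item \emph{of the first kind} if it has at most one short entry;
\item \emph{of the second kind} if it is $(2^a,3^b,k,n^s)$ with $b\geq1$, $3\leq k\leq n-2$ and $2a\leq n-6$.
\end{itemize}

\begin{theorem}\label{reduce}
Let $\l\geq2$. If $\l K_n$ has an $(M)$-decomposition for every ancestor list $M$, then it has one for every $(\l,n)$-admissible list $M$.
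\end{theorem}

\proof Take a counterexample $M$ whose short entries have the least possible sum. It has at least two short entries. If $\l$ is even, then $w(M)\geq2(n-2)+2$ by Lemma \ref{light}. If $\l$ is odd, put $\mu=\frac{\l-1}2\binom n2$. Then $\nu_2(M)<\mu$, since otherwise we could decompose $(\l-1)K_n$ into $2$-cycles and apply Lemma \ref{one} to the remaining $K_n$.

Each step below replaces some entries of $M$ so that the sum of the short entries decreases, the weight decreases by at most $2$, and (A1), (A2) and (A4) still hold. The new list is therefore admissible, and so has a decomposition. From this we recover an $(M)$-decomposition, which is a contradiction.

\medskip\noindent{\bf Step 1.} Suppose that two short entries $x$ and $h$ have $x+h\geq n+2$. Replace them by $x+h-n$ and $n$, and recover $M$ by Lemma \ref{equalise}. So any two short entries have sum at most $n+1$. In particular $n\geq5$.

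\medskip\noindent{\bf Step 2.} Suppose that $\l$ is odd and $\nu_2(M)\geq\mu-2$. Replace two short entries $x$ and $h$ by $2$ and $x+h-2$. In the decomposition, all pairs of vertices but at most one carry a $2$-cycle, so Lemma \ref{touch} recovers $M$. Hence $\nu_2(M)\leq\mu-3$ if $\l$ is odd.

\medskip\noindent{\bf Step 3.} Suppose that two short entries satisfy $4\leq x\leq h$. Replace $x$ by $2$ and $x-2$, and recover $M$ by Lemma \ref{merge}(i). Hence $M=(2^a,3^b,k,n^s)$ with $b\geq1$ and $3\leq k\leq n-2$. As $M$ is not an ancestor list, $2a\geq n-5$.

\medskip\noindent{\bf Step 4.} Suppose that $\nu_3(M)\geq2$. Replace two $3$'s by three $2$'s. Since $2(a+3)>n$, two of the $2$-cycles meet, and Lemma \ref{merge}(ii) recovers $M$.

\medskip\noindent{\bf Step 5.} Now $b=1$ and $k\geq4$. Replace $3$ and $k$ by $2$ and $k+1$. In the decomposition every vertex lies on the same number $r$ of non-Hamilton cycles, and $rn=2a+3+k>n$. So $r\geq2$, the $(k+1)$-cycle meets a $2$-cycle, and Lemma \ref{touch} recovers $M$.\qed

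\section{The case $\l=2$}

The two kinds of ancestor list are handled by the following lemmas, whose proofs occupy Sections \ref{firstsection} and \ref{secondsection}.

\begin{lemma}\label{first}
The graph $2K_n$ has an $(M)$-decomposition for each ancestor list $M$ of the first kind.
\end{lemma}

\begin{lemma}\label{second}
The graph $2K_n$ has an $(M)$-decomposition for each ancestor list $M$ of the second kind.
\end{lemma}

Together with Lemma \ref{nec} and Theorem \ref{reduce}, they give the next statement at once.

\begin{lemma}\label{two}
Theorem \ref{main} is true when $\l=2$.
\end{lemma}

\section{Proof of Theorem \ref{main}}\label{proofsection}

If $\l=\l_1+\l_2$ and $\l_1(n-1)$ is even, then $N_\l=N_{\l_1}+N_{\l_2}$. We may decompose $\l_1K_n$ and $\l_2K_n$ separately and relabel their vertices independently. In this way one cycle from each can be placed wherever we wish.

\begin{lemma}\label{ring}
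Let $\l=\l_1+\l_2$ with $\l_1(n-1)$ even, and suppose that Theorem \ref{main} holds for $\l_1K_n$ and $\l_2K_n$. If $M=(2^a,3^b,k,n^s)$ is an ancestor list of the second kind and $sn<N_{\l_2}$, then $\l K_n$ has an $(M)$-decomposition.
\end{lemma}

\proof Take an $(a+3)$-cycle, double $a$ of its edges, and complete each of the other three edges to a triangle with a new vertex. This graph $G$ has $a+6\leq n$ vertices and decomposes into $a$ cycles of length $2$ and three triangles. For each $k_2\in\{a+3,a+4,a+5\}$, it also decomposes into two cycles of lengths $k_2$ and $k_1=2a+9-k_2$.

Choose $k_2\equiv N_{\l_2}-sn\pmod 3$. We have $N_{\l_2}-sn\geq n\geq k_2$ and $N_{\l_1}\geq2n\geq k+k_1$. So there are integers $b_1,b_2\geq0$ for which $(3^{b_1},k,k_1)$ has sum $N_{\l_1}$ and $(3^{b_2},k_2,n^s)$ has sum $N_{\l_2}$, and then $b_1+b_2=b-3$. These lists contain no $2$, so they are admissible (by Lemma \ref{few} when the multiplicity is even). Take the two decompositions, place the $k_1$-cycle and the $k_2$-cycle so that they form $G$, and use the other decomposition of $G$.\qed

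\noindent{\bf Proof of Theorem \ref{main}}\quad Necessity is Lemma \ref{nec}. For sufficiency we use induction on $\l$, starting from Lemmas \ref{one} and \ref{two}. Let $\l\geq3$, and write $\l K_n$ as the union of $2K_n$ and $(\l-2)K_n$. By Theorem \ref{reduce} we may assume that $M$ is an ancestor list. Put $s_2=N_{\l-2}/n$.

\medskip\noindent{\bf Case 1.} Suppose that $\nu_n(M)<s_2$. If $M$ is of the second kind, use Lemma \ref{ring}. If it is of the first kind, then
\[2\nu_2(M)\geq N_\l-(s_2-1)n-(n-1)>n(n-1).\]
Deleting $\binom n2$ entries $2$ leaves a $(\l-2,n)$-admissible list. Use that list for $(\l-2)K_n$, and decompose $2K_n$ into $2$-cycles.

\medskip\noindent{\bf Case 2.} Suppose that $\nu_n(M)\geq s_2$. Decompose $(\l-2)K_n$ into $s_2$ Hamilton cycles, with a perfect matching if necessary, and let $M_1=M-(n^{s_2})$. If $M_1$ is $(2,n)$-admissible, we are done. Otherwise $M$ is of the first kind by Lemma \ref{few}, and $\nu_n(M_1)\leq1$.

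We claim that $\nu_2(M_1)\geq n$. For $n\geq5$ this holds because $2\nu_2(M_1)\geq n(n-1)-(2n-1)\geq2n$. For $n\leq4$, parity shows that the only inadmissible possibility is $n=4$ and $M_1=(2^4,4)$.

Replace $n$ entries $2$ of $M_1$ by two entries $n$. The new list is $(2,n)$-admissible. Take a decomposition of $2K_n$ for it, and place one of its Hamilton cycles parallel to one of those in $(\l-2)K_n$. These two cycles can then be replaced by $n$ cycles of length $2$.\qed

\section{Ancestor lists of the first kind}\label{firstsection}

Here we prove Lemma \ref{first}. When $n$ is even we shall use the splitting of $2K_n$ into $K_n-I$ and $K_n+I$, where $K_n+I$ is obtained by doubling the edges of a perfect matching $I$. As in \cite{BHMS}, the point is that we are free to choose $I$.

\begin{lemma}\label{factor}
Let $n$ be even, and let $X$ be a list of integers, each at least $2$, with sum $n$. Then $K_n+I$ has an $(X,n^{n/2-1})$-decomposition for some perfect matching $I$.
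\end{lemma}

\proof We use the standard $1$-factorisation of $K_n$ on $\mathbb Z_{n-1}\cup\{\infty\}$. Its factor $F_i$ consists of the edge $\{\infty,i/2\}$ and the edges $\{y,i-y\}$ with $2y\neq i$. Each $F_i\cup F_{i+1}$ is a Hamilton cycle, so $F_3,\ldots,F_{n-2}$ provide $n/2-2$ Hamilton cycles.

Delete a matching $J$ from the cycle $F_0\cup F_1$ so as to leave paths whose numbers of vertices are the entries of $X$. If all entries are $2$, take $J=F_1$. Otherwise arrange that $\infty$ is internal to one of the paths. Close each path by a new edge. The new edges form a matching $I_0$ on the vertices of $J$.

In the first case $F_2\cup J$ is a Hamilton cycle, and we take $I=I_0$. In the second case we claim that $F_2\cup J$ has no cycle. Such a cycle would avoid $\infty$, which has degree $1$. Represent the other vertices by $1,\ldots,n-1$, and follow the cycle from a vertex $y$, first along $F_2$ and then along $J$. Here $y\neq1$, since $\{\infty,1\}\in F_2$. We arrive at $y-1$ or $y-2$, and the latter is impossible for $y=2$ because $\{\infty,0\}\in F_0$. So the integer $y$ would decrease for ever, which proves the claim.

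Thus $F_2\cup J$ is a spanning union of disjoint paths, whose ends are the vertices missed by $J$. Join these paths into a Hamilton cycle by a matching $I_1$ of new edges, and take $I=I_0\cup I_1$.\qed

For a set $S$ of positive integers, let $\langle S\rangle$ be the graph on $\mathbb Z_n$ in which two vertices are adjacent when they differ by an element of $S$. For $q\geq p+2$, let $B[p,q]$ be the cycle on the integers $p,\ldots,q$ with edges
\[\{p,p+1\},\qquad\{q-1,q\},\qquad\{i,i+2\}\quad(p\leq i\leq q-2).\]
Let $j$ be even, with $4\leq j\leq n+1$. Divide $B[0,j-1]$ into two matchings $Z_j$ and $Z_j'$, where $\{0,1\}\in Z_j$. Let $Y_j$ consist of the edges $\{1,2\},\{3,4\},\ldots,\{j-3,j-2\}$ and the path $[j-1,j,\ldots,n]$. Then $Y_j\cup Z_j$ and $Y_j\cup Z_j'$ are paths from $0$ to $n$. They zigzag through $0,\ldots,j-1$ in the orders
\[0,1,2,4,3,5,6,8,7,\ldots\qquad\mbox{and}\qquad0,2,1,3,4,6,5,7,8,\ldots,\]
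and then continue along $[j-1,\ldots,n]$. Modulo $n$ they become Hamilton cycles $H_j$ and $H_j'$ of $\langle1,2\rangle$.

\begin{lemma}\label{strip}
Let $n\geq5$, $3\leq k\leq n$ and $s_0\in\{2,3\}$, with $s_0n+k$ even. Then $\langle1,2\rangle$ contains $s_0$ Hamilton cycles and a $k$-cycle that together use each edge twice or not at all.
\end{lemma}

\proof If $s_0=2$, then $k$ is even, and we take $H_k$, $H_k'$ and $B[0,k-1]$.

If $s_0=3$, then $j=n-k+4$ is even. Take $H_j$, $H_j'$, the $k$-cycle $B[j-2,n+1]$, and the $2$-factor $\langle2\rangle$. Between them, $B[0,j-1]$ and $B[j-2,n+1]$ use each edge of $\langle2\rangle$ once, and use $\{0,1\}$ and $\{j-2,j-1\}$ twice. So our four graphs use the edges of $\langle2\rangle$, the edges of $Y_j$, and these two edges, each exactly twice.

For odd $n$, the graph $\langle2\rangle$ is a Hamilton cycle and we are done. For even $n$ it consists of two cycles. In that case $j\leq n$, so $H_j$ contains the path $[n-1,0,1,2]$. Exchange the edges $\{n-1,0\}$ and $\{1,2\}$ of $H_j$ with the edges $\{n-1,1\}$ and $\{0,2\}$ of $\langle2\rangle$. Both graphs are then Hamilton cycles.\qed

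\noindent{\bf Proof of Lemma \ref{first}}\quad By Lemma \ref{light}, we may assume that at least three entries exceed $2$. So $M=(2^a,k,n^s)$ with $3\leq k\leq n$ and $2\leq s\leq n-2$. If $n$ is even and $s=n-2$, apply Lemma \ref{factor} with $X=(2^a,k)$, and decompose $K_n-I$ into Hamilton cycles by Lemma \ref{one}.

Otherwise $n\geq5$. Choose $s_0\in\{2,3\}$ with $s_0\equiv s\pmod2$. Then $s_0n+k$ is even and $s-s_0\leq n-5$.

The graph $K_n-\langle1,2\rangle$ contains $\lfloor(n-5)/2\rfloor$ edge-disjoint Hamilton cycles (compare \cite[Lemma 3.1]{BM}). To see this, group the differences $d$ with $3\leq d<n/2$ into consecutive pairs and apply Theorem \ref{bfm}. If the last difference is left over, use the cycle $\langle(n-1)/2\rangle$ when $n$ is odd. When $n$ is even, use a Hamilton cycle of $\langle n/2-1,n/2\rangle$, which is a prism or a M\"obius ladder.

Take $(s-s_0)/2$ of these Hamilton cycles twice each, together with the cycles of Lemma \ref{strip}. The remaining edges of $2K_n$ form $2$-cycles.\qed

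\section{Ancestor lists of the second kind}\label{secondsection}

It remains to prove Lemma \ref{second}. We need a counterpart of Lemma \ref{factor} without Hamilton cycles. It uses the familiar triangles formed by a vertex and a matching, as in \cite{BHP}.

\begin{lemma}\label{triangles}
Let $n\geq6$ be even, and let $a,b\geq0$ satisfy $a\leq n/2$ and $2a+3b=n^2/2$. Then $K_n+I$ has a $(2^a,3^b)$-decomposition for some perfect matching $I$.
\end{lemma}

\proof Write $K_n$ as $K_{n-1}$ together with the star at a vertex $\infty$. If a perfect matching contains the edge $\infty z$, then this matching and the star decompose into the $2$-cycle $(\infty,z)$ and $(n-2)/2$ triangles. We have $\binom{n-1}2\equiv n^2/2-2\equiv2a-2\pmod3$. Also $a\neq2$, because $n^2/2\not\equiv1\pmod3$. In each of the following cases we decompose $K_{n-1}$ by Lemma \ref{one}.

If $a=1$, decompose $K_{n-1}$ into triangles and take any $I$.

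If $a\geq3$, decompose $K_{n-1}$ into triangles and a $(2a-2)$-cycle. Divide this cycle into matchings $Z$ and $Z'$, and take any $I$ containing $Z$. The doubled edges of $Z$ give $a-1$ cycles of length $2$. Combine the star with the perfect matching $(I-Z)\cup Z'$.

If $a=0$, decompose $K_{n-1}$ into triangles and a $4$-cycle $(z,p,q,r)$. Take $I$ to contain $\infty z$ and $pr$, and combine it with the star. Then replace $(z,p,q,r)$, $(\infty,z)$ and $(\infty,p,r)$ by $(\infty,z,p)$, $(\infty,z,r)$ and $(p,q,r)$.\qed

\noindent{\bf Proof of Lemma \ref{second}}\quad Let $M=(2^a,3^b,k,n^s)$, where $b\geq1$, $3\leq k\leq n-2$ and $2a\leq n-6$.

\medskip\noindent{\bf Case 1.} Suppose that $n$ is odd. If $s<(n-1)/2$, apply Lemma \ref{ring} with $\l_1=\l_2=1$. Otherwise use Lemma \ref{one} to decompose one copy of $K_n$ into Hamilton cycles, and let $M_1=M-(n^{(n-1)/2})$. If $a=0$, use $M_1$ for the other copy.

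If $a\geq1$, put $j=2a+2$. For the other copy, use the list obtained from $M_1$ by replacing $(2^a,3)$ by the single entry $j+1$. Place a Hamilton cycle of the first copy as $H_j$. Place the $(j+1)$-cycle as $B[0,j-1]$ with one edge of $Z_j$ subdivided by the vertex $j$. The union of these two cycles decomposes into $H_j'$, one triangle and $a$ cycles of length $2$, as required.

\medskip\noindent{\bf Case 2.} Suppose that $n$ is even. If $s=n-2$, apply Lemma \ref{factor} with $X=(2^a,3^b,k)$, and decompose $K_n-I$ into Hamilton cycles. So assume that $s\leq n-3$.

Let $s'=n/2-1$ if $s\geq n/2-1$, and let $s'=0$ otherwise. In both cases $s-s'\leq n/2-2$. Choose $\e\in\{0,1,2\}$ so that $2(a+\e)+s'n\equiv n^2/2\pmod3$. By Lemma \ref{factor} or Lemma \ref{triangles}, some $K_n+I$ has a $(2^{a+\e},3^{b_1},n^{s'})$-decomposition for some $b_1$. Its $2$-cycles lie on distinct edges of $I$. The integer
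\[N_1-(s-s')n-(k+\e)\]
is nonnegative because $k+\e\leq n$, and it equals $3(b-b_1-\e)$ by (A2). So Lemma \ref{one} gives a decomposition of $K_n-I$ into $s-s'$ Hamilton cycles, $b-b_1-\e$ triangles and a $(k+\e)$-cycle $C$.

It remains to turn $C$ and $\e$ of the $2$-cycles into a $k$-cycle and $\e$ triangles. We may relabel the decomposition of $K_n-I$ by any permutation that preserves $I$. So, having inspected $C$, we can choose any $\e$ edges of $I$ to carry $2$-cycles. For $\e=0$ there is nothing to do. For $\e=1$, choose a $2$-cycle that meets $C$ and apply Lemma \ref{touch}.

Let $\e=2$. We choose $2$-cycles $T_1$ and $T_2$, and use $T_1$ to turn $C$ into a triangle and a $(k+1)$-cycle $C'$, while $T_2$ stays in the packing. If $T_2$ then meets $C'$, Lemma \ref{touch} finishes the proof. There are two possibilities.
\begin{itemize}
\item Some edge $ut$ of $I$ has $u\in V(C)$ and $t\notin V(C)$. Write $C=(u,c_1,\ldots,c_{k+1})$. Let $T_1=(u,t)$, and let $T_2$ lie on the edge of $I$ at $c_3$. The proof of Lemma \ref{touch} with $x=3$ switches only a $(t,c_2)$-pair, so both $C'$ and $T_2$ contain $c_3$ afterwards.
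\item The set $V(C)$ is a union of edges of $I$. Choose $T_1$ and $T_2$ inside $V(C)$, and apply Lemma \ref{equalise} to $T_1$ and $C$. Afterwards $T_2$ and $C'$ both lie within the original set $V(C)$. As $C'$ misses only one vertex of this set, it meets $T_2$.\qed
\end{itemize}

\end{document}
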